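\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage[top=28mm,right=30mm,bottom=28mm,left=30mm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{ex}{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Extremely closed abelian subgroups]{Extremely closed abelian subgroups without the classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A subgroup $H$ of a finite group $G$ is extremely closed if it is self-normalizing in $\la H,H^g\ra$ for every $g\in G$. Using the classification of finite simple groups, Tong-Viet proved that $G=N_G(H)O_{p'}(G)$ whenever $H$ is an extremely closed abelian $p$-subgroup. We give a short proof which avoids the classification. For odd $p$ it is a counting argument based on the theorems of Sylow and Burnside. For $p=2$, an argument with dihedral groups reduces the result to its special case $|H|=2$, which is Glauberman's $Z^*$-theorem.
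\end{abstract}

\maketitle

\section{Introduction}

The way in which a $p$-subgroup sits among its conjugates can force a finite group to have a normal subgroup. The best known instance is Glauberman's $Z^*$-theorem \cite{Glauberman}: an involution of a finite group $G$ which commutes with none of its other conjugates is central modulo $O_{2'}(G)$. Here $O_{p'}(G)$ denotes the largest normal subgroup of $G$ of order prime to $p$.

Following Tong-Viet \cite{TV}, we call a subgroup $H$ of $G$ \emph{extremely closed} in $G$ if
\[
\la H,H^g\ra\cap N_G(H)=H\quad\text{for all } g\in G.
\]
The purpose of this paper is to give a short proof of the main result of \cite{TV}, which is Theorem 3 there.

\begin{theorem}[Tong-Viet]\label{th1}
Let $p$ be a prime and let $H$ be an extremely closed abelian $p$-subgroup of a finite group $G$. Then $G=N_G(H)O_{p'}(G)$.
\end{theorem}

The proof in \cite{TV}, the only one we know of, reduces to almost simple groups and examines these in turn. For odd $p$ it uses a theorem of Fischer \cite{Fischer} and three consequences of the classification of finite simple groups: Guest's solvable analogue of the Baer--Suzuki theorem \cite{Guest}, the description of strongly closed subgroups by Flores and Foote \cite{FF}, and the solvability of groups with a fixed point free coprime action. For $p=2$ it uses the $Z^*$-theorem, Goldschmidt's classification of groups with a strongly closed abelian $2$-subgroup \cite{Gold}, and the subgroup structure of the groups in Goldschmidt's list.

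Of these results we keep only the $Z^*$-theorem, and only for $p=2$. As noted in \cite{TV}, it is the case $|H|=2$ of Theorem \ref{th1}, so any proof must either quote it or prove it again. Otherwise we need just Sylow's theorems and Burnside's normal $p$-complement theorem. No simple group is examined.

For odd primes we prove a stronger conclusion, which is better suited to induction. We write $\la H^G\ra$ for the normal closure of $H$ in $G$.

\begin{theorem}\label{th2}
Let $p$ be an odd prime and let $H$ be an extremely closed abelian $p$-subgroup of a finite group $G$. Then $\la H^G\ra\cap N_G(H)=H$.
\end{theorem}

This is \cite[Corollary 2]{TV}, where it is deduced from Theorem \ref{th1} and a theorem of Flavell on coprime action. We obtain it directly, by showing that the union of the subgroups $\la H,H^g\ra$ is already the whole of $\la H^G\ra$. In particular, this supplies the classification-free proof for $|H|=p$ that is asked for in \cite{TV}.

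The case $|H|=p$ has an older history, and we claim no priority for it. In that case any two distinct conjugates of $H$ generate a Frobenius group. Groups with such systems of Frobenius subgroups were studied by Fischer \cite{Fischer} and, without assuming finiteness, by Sozutov and Shunkov \cite{SS1,SS2}; see \cite{PS} for further references. The plan of showing that the union of the Frobenius kernels is a normal subgroup belongs to that line of work. For general $H$ the groups $\la H,H^g\ra$ need not be Frobenius groups, and we deal with this by counting elements according to their $p$-parts.

For $p=2$ we can weaken the hypothesis instead. By Burnside's theorem, an extremely closed abelian $p$-subgroup $H$ satisfies
\begin{equation}\label{star}
\la H,H^g\ra=H\,O_{p'}(\la H,H^g\ra)\quad\text{for all } g\in G. \tag{$*$}
\end{equation}

\begin{theorem}\label{th3}
Let $H$ be an abelian $2$-subgroup of a finite group $G$, and suppose that \eqref{star} holds with $p=2$. Then $\la H^G\ra=H\,O_{2'}(\la H^G\ra)$.
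\end{theorem}

The proof shows that ``$ab$ has odd order'' is an equivalence relation on the involutions lying in conjugates of $H$. Its main tool is the central involution of a dihedral group, a device familiar from Brauer and Fowler \cite{BF} and from the Brauer--Wielandt theory of four-groups acting on groups of odd order. The routine reductions which open our two inductions are like those in \cite{TV}.

Two examples from \cite{TV} show why the two cases have different statements.

\begin{ex}
Let $G=PH$, where $P$ is extraspecial of order $27$ and exponent $3$, and $H$ is generated by an involutory automorphism inverting $P/Z(P)$. Then $H$ is extremely closed, while $\la H^G\ra\cap N_G(H)=HZ(P)$. So Theorem \ref{th2} is false for $p=2$.
\end{ex}

\begin{ex}
Let $H$ be generated by a transvection in the simple group $\mathrm{U}_3(3)$. Two distinct conjugates of $H$ generate $\mathrm{SL}_2(3)$, so \eqref{star} holds with $p=3$. Hence the analogue of Theorem \ref{th3} is false for $p=3$.
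\end{ex}

All groups below are finite, and our notation follows \cite{Gor}. Section \ref{sec2} records the quoted results and one elementary lemma. Theorem \ref{th2} is proved in Section \ref{sec3}, and Theorems \ref{th3} and \ref{th1} in Section \ref{sec4}.

\section{Preliminaries}\label{sec2}

We use Burnside's theorem in the following form.

\begin{lem}\label{Burnside}
Let $A$ be an abelian $p$-subgroup of a group $R$ with $N_R(A)=A$. Then $R=A\,O_{p'}(R)$, and $R$ has exactly $|O_{p'}(R)|$ Sylow $p$-subgroups.
\end{lem}

\begin{proof}
Normalizers grow in $p$-groups, so $A$ is a Sylow $p$-subgroup of $R$. Burnside's theorem \cite[Theorem 7.4.3]{Gor} says that a Sylow $p$-subgroup which is central in its normalizer has a normal complement. Thus $R=A\,O_{p'}(R)$ and $|R:N_R(A)|=|O_{p'}(R)|$.
\end{proof}

\begin{lem}[The $Z^*$-theorem]\label{Zstar}
Let $G$ be a group with $O_{2'}(G)=1$. If an involution $a\in G$ commutes with no conjugate of $a$ other than itself, then $a\in Z(G)$.
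\end{lem}

\begin{proof}
See \cite[Theorem 1]{Glauberman}.
\end{proof}

Let $H$ be an abelian $p$-subgroup of $G$. If $H$ is extremely closed, then \eqref{star} holds by Lemma \ref{Burnside}. Each of these two properties passes to the conjugates of $H$, and persists when $G$ is replaced by a subgroup containing $H$. Moreover, \eqref{star} passes to every quotient of $G$, and extreme closure passes to $H/Z$ in $G/Z$ when $Z\unlhd G$ and $Z\leq H$.

Throughout, $\Omega$ is the set of $G$-conjugates of $H$. For an element $z$ of a member of $\Omega$, we put
\[
\Omega_z=\{A\in\Omega : z\in A\}\quad\text{and}\quad L_z=\la A : A\in\Omega_z\ra .
\]

\begin{lem}\label{basic}
Let $H$ be an abelian $p$-subgroup of $G$ satisfying \eqref{star}, and let $A,B\in\Omega$.

$(i)$ $A$ and $B$ are Sylow $p$-subgroups of $\la A,B\ra$. Hence every $p$-subgroup of $\la A,B\ra$ lies in a member of $\Omega$.

$(ii)$ If $A\leq M\leq G$, then the members of $\Omega$ contained in $M$ are the $M$-conjugates of $A$. In particular, $L=\la H^G\ra$ satisfies $\la H^L\ra=L$.

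$(iii)$ If $z\in A$, then $L_z=\la A^{C_G(z)}\ra$.
\end{lem}

\begin{proof}
Part $(i)$ follows from \eqref{star} and Sylow's theorem. It implies that $A$ and $B$ are conjugate in $\la A,B\ra$, which gives $(ii)$. The members of $\Omega_z$ are abelian, so they lie in $C_G(z)$, and every $C_G(z)$-conjugate of $A$ contains $z$. Thus $(iii)$ follows from $(ii)$.
\end{proof}

\section{Extremely closed abelian subgroups of odd order}\label{sec3}

\begin{proof}[\bf Proof of Theorem \ref{th2}]
We use induction on $|G|$, and we may assume that $H\neq1$. If $Z=H\cap Z(G)$ is nontrivial, then the result for $H/Z$ in $G/Z$ gives the result for $H$. So assume that $H\cap Z(G)=1$.

Let $1\neq z\in A\in\Omega$. Then $C_G(z)<G$, so $A$ is self-normalizing in $L_z$ by induction and Lemma \ref{basic}$(iii)$. By Lemma \ref{Burnside}, $L_z=A\,O_{p'}(L_z)$. The Sylow $p$-subgroups of $L_z$ are the members of $\Omega_z$, and therefore
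\begin{equation}\label{count}
L_z \text{ has exactly } |\Omega_z| \text{ elements of order prime to } p.
\end{equation}

For $A\in\Omega$, let
\[
X_A=\bigcup_{B\in\Omega}\la A,B\ra ,
\]
and let $D_A$ be the set of elements of $X_A$ of order divisible by $p$. By \eqref{star}, if $x\in X_A$, then both cosets $Ax$ and $xA$ lie in $X_A$, and each contains exactly one $p'$-element.

\smallskip
(1) \emph{If $x\in X_A$, then $x\in\la A,A^x\ra$ and $X_A\cap N_G(A)x=Ax$. Moreover, $X_A$ meets every right coset of $N_G(A)$.}

Let $g\in G$. By Lemma \ref{basic}$(i)$, there is $u\in\la A,A^g\ra$ with $A^u=A^g$, and so $Au\subseteq X_A\cap N_G(A)g$. Conversely, let $x\in X_A\cap N_G(A)g$, say $x\in\la A,B\ra$. Then $A^g=A^x\leq\la A,B\ra$, so $u\in\la A,B\ra$ and
\[
xu^{-1}\in\la A,B\ra\cap N_G(A)=A .
\]
Hence $X_A\cap N_G(A)g=Au\subseteq\la A,A^g\ra$, which proves (1).

\smallskip
(2) \emph{The set $D_A$ does not depend on $A$.}

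Let $D$ be the union of all the sets $D_A$. Since $N_G(A)$ has index $|\Omega|$, step (1) gives $|D_A|=(|H|-1)|\Omega|$. It suffices to show that $|D|$ is at most this number.

Let $d\in D$, say $d\in T=\la A,B\ra$. Write $d=zc=cz$, where $z\neq1$ is the $p$-part of $d$ and $c$ is its $p'$-part. After conjugating the pair $(A,B)$ by an element of $T$, we may assume that $z\in A$. Then also $z\in A^c$. As $c\in T\subseteq X_A$, step (1) gives $c\in\la A,A^c\ra\leq L_z$. By \eqref{count}, at most $|\Omega_z|$ elements of $D$ have $p$-part $z$. Summing over the nonidentity elements $z$ of members of $\Omega$, we obtain
\[
|D|\leq\sum_z|\Omega_z|=(|H|-1)|\Omega| .
\]
Thus $D_A=D$ for all $A\in\Omega$.

\smallskip
(3) \emph{The set $X_A$ does not depend on $A$.}

Let $A,B\in\Omega$ and $x\in X_A$. We show that $x\in X_B$. By (2), we may assume that $x$ is a $p'$-element. By (1), the coset $N_G(B)x$ contains some $d\in D_B=D$. Since $d\in X_A$, the coset $dA$ lies in $X_A$ and contains only one $p'$-element. As $|A|\geq3$, we can choose $1\neq a\in A$ with $da\in D$. Also $xa\in D$, because $x$ is the only $p'$-element of $xA$.

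Now $xa$ and $da$ both lie in $D\subseteq X_B$, and they lie in the same right coset of $N_G(B)$. By (1), $xa\in Bda$. Hence $x\in Bd\subseteq X_B$, as required.

\smallskip
By (3), the set $X_H$ is closed under multiplication by every member of $\Omega$. It contains $1$, so it contains $\la H^G\ra$. Finally, $X_H\cap N_G(H)=H$ by (1), and the theorem follows.
\end{proof}

\section{Abelian $2$-subgroups}\label{sec4}

\begin{proof}[\bf Proof of Theorem \ref{th3}]
Let $G$ be a counterexample of least order, so that $H\neq1$.

\smallskip
(1) \emph{We have $G=\la H^G\ra$, $O_{2'}(G)=1$ and $H\cap Z(G)=1$.}

The first assertion follows from Lemma \ref{basic}$(ii)$ and minimality. If $O_{2'}(G)\neq1$, then the theorem for $G/O_{2'}(G)$ gives $G=H\,O_{2'}(G)$, a contradiction. If $Z=H\cap Z(G)\neq1$, then the theorem for $G/Z$ gives $G=HM$, where $M/Z=O_{2'}(G/Z)$. As $Z$ is a central Sylow $2$-subgroup of $M$, Burnside's theorem yields $M=Z\times O_{2'}(M)$. Again $G=H\,O_{2'}(G)$, a contradiction. This proves (1).

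\smallskip
Let $I$ be the set of involutions which lie in members of $\Omega$. For $a,b\in I$, write $a\sim b$ if $ab$ has odd order. In a subgroup $R$ with a normal $2$-complement, $a\sim b$ means that $a$ and $b$ lie in the same coset of $O_{2'}(R)$. We use this in two ways.

First, let $z\in I$. Then $C_G(z)<G$ by (1), so $L_z$ has a normal $2$-complement by minimality and Lemma \ref{basic}$(iii)$. Hence
\begin{equation}\label{trans}
\text{the relation } \sim \text{ is transitive on } I\cap L_z .
\end{equation}

Second, let $A,B\in\Omega$ and let $a\in A$ be an involution. Both $A$ and $B$ are complements to $O_{2'}(\la A,B\ra)$ in $\la A,B\ra$. So $B$ contains a unique involution $a_B$ with $a\sim a_B$. This description shows that $a_B$ depends only on $a$ and $B$. Computing modulo $O_{2'}(\la A,B\ra)$, we also get
\begin{equation}\label{mult}
(az)_B=a_Bz_B\quad\text{for distinct involutions } a,z \text{ in a member of } \Omega .
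\end{equation}

For $a,b\in I$, write $a\equiv b$ if $a_B=b_B$ for all $B\in\Omega$. This is a $G$-invariant equivalence relation. Taking $B$ to contain $b$, we see that $a\equiv b$ implies $a\sim b$. The next three steps prove the converse.

\smallskip
(2) \emph{Let $A,B\in\Omega$, let $a,z$ be distinct involutions in $A$, and put $t=(az)_B$. Then there is $c\in I$ such that $\la z,c\ra$ and $\la c,t\ra$ are four-groups, each contained in a member of $\Omega$, and}
\[
a\sim c,\qquad c\sim a_B,\qquad z\sim ct .
\]

Let $K=O_{2'}(\la A,B\ra)$. Since $t\in azK$, we have $zt\in aK$. So the $2$-part $c$ of $zt$ lies in $aK$. As $c^2\in K$ and $c\notin K$, the element $c$ is an involution. Both $z$ and $t$ invert $zt$, so they commute with $c$. The cosets $cK=aK$, $zK$ and $tK$ are distinct. Hence $\la z,c\ra$ and $\la c,t\ra$ are four-groups, and Lemma \ref{basic}$(i)$ applies to them. Finally, $a,c,a_B\in aK$ and $z,ct\in zK$.

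\smallskip
(3) \emph{Let $a,b\in I$ with $a\sim b$. Suppose that there is $z\in I$, different from $a$ and $b$, such that each of $\la a,z\ra$ and $\la b,z\ra$ lies in a member of $\Omega$. Then $a\equiv b$.}

Let $B\in\Omega$, and take $t$ and $c$ as in (2). The involutions $a,b,c$ all lie in $L_z$, so $b\sim c$ by \eqref{trans}. Choose $C\in\Omega$ containing $\la c,t\ra$. Then $b_C=c$ and $z_C=ct$, so $(bz)_C=t$ by \eqref{mult}. Thus $bz\sim t$. Since $t\in B$, this says that
\[
(bz)_B=t=(az)_B .
\]
By \eqref{mult}, we have $b_Bz_B=a_Bz_B$, and so $b_B=a_B$.

\smallskip
(4) \emph{We have $a\equiv a_B$ for all $a\in I$ and $B\in\Omega$.}

If $H$ has only one involution, then any two elements of $I$ are equivalent under $\equiv$. Otherwise, choose an involution $z\neq a$ in a member of $\Omega$ containing $a$, and take $t$ and $c$ as in (2). Step (3) gives $a\equiv c$, using the involution $z$. It also gives $c\equiv a_B$, using the involution $t=a_Bz_B$, which lies in $B$ and differs from $c$ and $a_B$. This proves (4).

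\smallskip
(5) \emph{Conclusion.}

The group $G$ permutes the $\equiv$-classes. By (4), every class meets every $B\in\Omega$. Since $B$ is abelian, it therefore stabilizes every class. The members of $\Omega$ generate $G$, so $G$ stabilizes every class as well.

Let $a$ be an involution in $H$. For every $g\in G$ we now have $a\equiv a^g$, so $aa^g$ has odd order. Hence $a$ commutes with none of its other conjugates, and $a\in Z(G)$ by Lemma \ref{Zstar}. This contradicts (1).
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th1}]
Let $L=\la H^G\ra$. Then $L=H\,O_{p'}(L)$. For odd $p$ this follows from Theorem \ref{th2} and Lemma \ref{Burnside}. For $p=2$ it follows from Theorem \ref{th3}, since $H$ satisfies \eqref{star}. Thus $H$ is a Sylow $p$-subgroup of the normal subgroup $L$, and the Frattini argument gives
\[
G=N_G(H)L=N_G(H)O_{p'}(L).
\]
As $O_{p'}(L)\leq O_{p'}(G)$, we conclude that $G=N_G(H)O_{p'}(G)$.
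\end{proof}

\begin{thebibliography}{99}

\bibitem{BF} R. Brauer and K. A. Fowler, On groups of even order, \emph{Ann. of Math.} (2) \textbf{62} (1955), 565--583.

\bibitem{Fischer} B. Fischer, Frobeniusautomorphismen endlicher Gruppen, \emph{Math. Ann.} \textbf{163} (1966), 273--298.

\bibitem{FF} R. J. Flores and R. M. Foote, Strongly closed subgroups of finite groups, \emph{Adv. Math.} \textbf{222} (2009), 453--484.

\bibitem{Glauberman} G. Glauberman, Central elements in core-free groups, \emph{J. Algebra} \textbf{4} (1966), 403--420.

\bibitem{Gold} D. M. Goldschmidt, $2$-fusion in finite groups, \emph{Ann. of Math.} (2) \textbf{99} (1974), 70--117.

\bibitem{Gor} D. Gorenstein, \emph{Finite Groups}, Harper \& Row, New York, 1968.

\bibitem{Guest} S. Guest, A solvable version of the Baer--Suzuki theorem, \emph{Trans. Amer. Math. Soc.} \textbf{362} (2010), 5909--5946.

\bibitem{PS} A. M. Popov and A. I. Sozutov, On groups with Frobenius elements (Russian), \emph{Sibirsk. Mat. Zh.} \textbf{56} (2015), no.~2.

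\bibitem{SS1} A. I. Sozutov and V. P. Shunkov, On a generalization of Frobenius' theorem to infinite groups, \emph{Math. USSR-Sb.} \textbf{29} (1976), 441--451.

\bibitem{SS2} A. I. Sozutov and V. P. Shunkov, Infinite groups saturated by Frobenius subgroups (Russian), \emph{Algebra i Logika} \textbf{16} (1977), 711--735.

\bibitem{TV} H. P. Tong-Viet, Extremely closed subgroups and a variant on Glauberman's $Z^*$-theorem, \emph{Pacific J. Math.} \textbf{329} (2024), no.~2, doi:10.2140/pjm.2024.329.303. Numbering as in arXiv:2404.06307.

\end{thebibliography}

\end{document}
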